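\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\tR}{\widetilde R}
\newcommand{\tA}{\widetilde A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\title{On codimension-one $\A^1$-fibrations\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
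Das and Dutta gave codimension-one fibre conditions under which a flat algebra with a retraction, over a Noetherian ring containing $\mathbb Q$, is an $\A^1$-fibration. We show that their criterion holds over a Noetherian ring exactly when its seminormalisation and weak normalisation coincide, and that the codimension-one fibres need only be reduced and connected. We also prove a structure theorem, valid over every Noetherian ring, which requires neither a retraction nor any finiteness condition on the algebra.
\end{abstract}

\section{Introduction}

All rings are commutative with unity. We write $A=R^{[1]}$ when the $R$-algebra $A$ is a polynomial ring in one variable, and $k(P)$ for the residue field at a prime ideal $P$. An \emph{$\A^1$-fibration} over $R$ is a finitely generated flat $R$-algebra $A$ whose fibres $A\otimes_Rk(P)$ all equal $k(P)^{[1]}$. A \emph{retraction} of $A$ is an $R$-algebra homomorphism $\Phi:A\to R$. Its kernel will be denoted by $J$.

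A ring is \emph{connected} if it is non-zero and has no idempotents other than $0$ and $1$. An algebra $D$ over a field $k$ is \emph{geometrically} reduced, connected or integral if $D\otimes_k\bar k$ is so, where $\bar k$ is an algebraic closure of $k$.

For a Noetherian ring $R$, let $K$ be the total quotient ring of $R_{red}$ and $\tR$ the normalisation of $R_{red}$ in $K$. There are two intermediate rings
\[
R_{red}\subseteq R^+\subseteq R^*\subseteq\tR .
\]
The \emph{seminormalisation} $R^+$ is the largest subextension which is bijective on prime ideals and has trivial residue field extensions. The \emph{weak normalisation} $R^*$ is the largest one which is bijective on prime ideals and has purely inseparable residue field extensions. We write $P^*$ for the prime ideal of $R^*$ over $P$. A reduced ring $R$ is \emph{seminormal} if $R=R^+$ and \emph{weakly normal} if $R=R^*$.

\medskip

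Fibre criteria for $\A^1$-bundles go back to Kambayashi and Miyanishi \cite{KM}. For finitely generated algebras, Dutta showed that only the fibres in codimension at most one matter (\cite{D}, 3.4, 3.5):

\begin{thm}\label{Dutta}
Let $A$ be a finitely generated faithfully flat algebra over a Noetherian domain $R$. Assume that $A\otimes_RK=K^{[1]}$ and that the fibres at height one primes are geometrically integral. Then $A$ is the symmetric algebra of an invertible ideal when $R$ is normal, and an $\A^1$-fibration when $\mathbb Q\subseteq R$.
\end{thm}

Versions for subalgebras of polynomial or finitely generated algebras appear in \cite{BD} and \cite{DO}. Over a Noetherian \emph{normal} domain, Bhatwadekar, Dutta and Onoda \cite{BDO} described all faithfully flat algebras which are locally $\A^1$ in codimension one, and found Noetherian ones which are not finitely generated. For a base which need not be normal, Das and Dutta replaced finite generation by a condition on a retraction (\cite{DD}, Theorem A and 3.13):

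\begin{thm}\label{DasDutta}
Let $R$ be a Noetherian ring containing $\mathbb Q$, and $A$ a flat $R$-algebra having a retraction with finitely generated kernel. Assume that the fibres at minimal primes are polynomial rings in one variable and that the fibres at height one primes are integral domains. Then $A$ is an $\A^1$-fibration. It is the symmetric algebra of an invertible module if $R_{red}$ is seminormal.
\end{thm}

The hypothesis $\mathbb Q\subseteq R$ cannot simply be deleted (\cite{DD}, 3.14). We shall find the exact condition which replaces it, and weaken the hypotheses on $A$ at the same time. Call an $R$-algebra $A$ \emph{admissible} if it is flat, is given with a retraction, and satisfies:
\begin{enumerate}
\item[(1)] $A\otimes_Rk(P)=k(P)^{[1]}$ for every minimal prime ideal $P$.
\item[(2)] $A\otimes_Rk(P)$ is reduced and connected for every height one prime ideal $P$.
\end{enumerate}
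No finiteness is assumed in this definition. Our main result is the following (see Theorem \ref{mainA}).

\begin{thmA}
For a Noetherian ring $R$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $R^+=R^*$.
\item[\rm(ii)] Every admissible $R$-algebra for which $J/J^2$ is a finitely generated $R$-module is an $\A^1$-fibration.
\item[\rm(iii)] Every smooth admissible $R$-algebra with geometrically integral fibres is an $\A^1$-fibration.
\end{enumerate}
\end{thmA}

Condition (i) holds if $\mathbb Q\subseteq R$, and it holds for every weakly normal ring, in any characteristic. By (iii), the first assertion of Theorem \ref{DasDutta} is false over \emph{every} Noetherian ring which fails (i). The second assertion also has a sharp form, in which no finiteness condition remains (see Theorem \ref{mainB}).

\begin{thmB}
A reduced Noetherian ring $R$ is weakly normal if and only if $A\cong\Sym_R(J/J^2)$ for every admissible $R$-algebra $A$.
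\end{thmB}

Both results rest on a structure theorem which needs no retraction (see Theorem \ref{structure}). It contains Theorem \ref{Dutta}, and it treats over an arbitrary Noetherian ring the algebras studied in \cite{BDO} over a normal domain.

\begin{thmC}
Let $R$ be a Noetherian ring and $A$ a faithfully flat $R$-algebra satisfying {\rm(1)}, whose fibres at height one primes are geometrically reduced and geometrically connected. Then
\[
A\otimes_RR^*\cong\Sym_{R^*}(E)/(e-1),
\]
where $0\to R^*\xrightarrow{1\mapsto e}E\to M\to0$ is exact and $M$ is a flat $R^*$-submodule of $K$. Moreover, $A$ is finitely generated over $R$ if and only if $\Omega_{A/R}$ is a finitely generated $A$-module.
\end{thmC}

The main difficulty in deducing Theorem A from Theorem C is to remove the word ``geometrically''. In \cite{DD} this uses the separability of the residue field extensions of $R\to\tR$. Over a weakly normal ring, all the extensions above a given prime may be inseparable, and our argument (Propositions \ref{key} and \ref{geom}) is of a different kind.

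Section 4 shows that two natural strengthenings of Theorem A are false. The retraction cannot be replaced by rational points on the fibres (Example \ref{noretr}). Without (i), a Noetherian admissible algebra with integral height one fibres need not even be finitely generated (Example \ref{nonfg}).

\section{Models of the affine line over a discrete valuation ring}

In this section $V$ is a discrete valuation ring with uniformiser $\pi$, residue field $L$, quotient field $K$ and absolute value $|\cdot|$. We begin with the argument of Russell and Sathaye (\cite{RS}, 2.3.1; see also \cite{DD}, 2.5), in the form we need.

\begin{lem}\label{RS}
Let $B$ be a faithfully flat $V$-algebra with $B[1/\pi]=K[x]$, such that $L$ is integrally closed in $B/\pi B$. Then $B$ is an increasing union of rings $V[x_i]$, where each $x_i$ has degree one in $x$.
\end{lem}

\begin{proof}
A subalgebra $B'\subseteq B$ with $B'[1/\pi]=K[x]$ and $B'\cap\pi B=\pi B'$ equals $B$. Choose $m$ with $x_0=\pi^mx\in B$, and suppose that $x_i$ has been defined. If its image in $B/\pi B$ is not integral over $L$, then $V[x_i]\cap\pi B=\pi V[x_i]$, so $B=V[x_i]$. Otherwise $x_i=c_i+\pi x_{i+1}$ with $c_i\in V$ and $x_{i+1}\in B$. If the process never stops, $B'=\bigcup V[x_i]$ satisfies $B'=V+\pi B'$. Since $V\cap\pi B=\pi V$, we again get $B'=B$.
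\end{proof}

The next lemma is an algebraic form of the familiar decomposition of the set $|h|\le1$ into discs.

\begin{lem}\label{discs}
Let $V$ be complete and let $0\ne h\in xK[x]$. After replacing $K$ by a finite extension, and $V$ by its valuation ring, there are elements $y_j=(x-a_j)/c_j$ $(1\le j\le n)$, with $a_j\in K$, $c_j\in K^\times$ and $a_1=0$, such that $C=\bigcap_jV[y_j]$ has the following properties:
\begin{enumerate}
\item[\rm(I)] $C$ contains $V[h]$ and is a finite $V[h]$-module.
\item[\rm(II)] There are $e_j\in C$ with $e_j\in1+\pi V[y_j]$ and $e_j\in\pi V[y_i]$ for $i\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $h=\ell\prod_b(x-b)$ splits over $K$; roots are counted with multiplicity. For each root $a$ there is a unique real $r_a>0$ with
\[
|\ell|\prod_b\max(r_a,|a-b|)=1 .
\]
A power of $r_a$ lies in $|K^\times|$, so we may assume that $r_a\in|K^\times|$. If $|a-b|\le r_a$ for a root $b$, then $r_b=r_a$. Hence $|a-b|\le r_a$ is an equivalence relation on the roots. Let $\Delta_1,\dots,\Delta_n$ be the classes, $d_j$ their sizes, and $a_j\in\Delta_j$ representatives with $a_1=0$. Choose $c_j$ with $|c_j|=r_{a_j}$.

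Let $\|\cdot\|_j$ be the Gauss norm with respect to $y_j$. Then $\|x-b\|_j=\max(|c_j|,|a_j-b|)$, so $\|h\|_j=1$ and $h\in C$. Put
\[
e_j=\prod_{b\notin\Delta_j}\frac{x-b}{a_j-b}\in1+\pi V[y_j].
\]
Then $h=\ell_je_j\prod_{b\in\Delta_j}(x-b)$ with $|\ell_jc_j^{d_j}|=1$. For $i\ne j$ and $b\in\Delta_j$ we have $\|x-b\|_i\ge|a_i-b|>|c_j|$. As $\|h\|_i=1$, this gives $\|e_j\|_i<1$, proving (II).

The same factorisation shows that the image of $h$ in $L[y_j]$ has degree $d_j$. Thus the rings $V[y_j]_{(\pi)}$ are extensions of the valuation ring $V[h]_{(\pi)}$ to $K(x)$, with residue degrees $d_j$. They are distinct by (II). Since $\sum d_j=[K(x):K(h)]$, there are no other extensions. Every element of $C$ is therefore integral over both $V[h]_{(\pi)}$ and $K[h]$, and its minimal polynomial over $K(h)$ has coefficients in $V[h]$. As $V$ is complete, $V[h]$ is a Nagata ring, and (I) follows.
\end{proof}

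We can now control a closed fibre which acquires nilpotents only through an extension of the ground field. For finitely generated algebras, reduced closed fibres were studied in \cite{ABO}. Here no finiteness is available.

\begin{prop}\label{key}
Let $B$ be a flat $V$-algebra with a retraction $\Phi$ such that
\begin{enumerate}
\item[\rm(1)] $B[1/\pi]=K^{[1]}$.
\item[\rm(2)] $B/\pi B\cong D\otimes_kL$, where $L$ is finite over the subfield $k$, and $D$ is a reduced connected $k$-algebra with a retraction to $k$.
\end{enumerate}
Then $(B/\pi B)_{red}$ is isomorphic to an $L$-subalgebra of $L^{[1]}$.
\end{prop}

\begin{proof}
We may assume that $V$ is complete, and write $B[1/\pi]=K[x]$ with $\Phi(f)=f(0)$. If $B/\pi B$ has dimension zero, then $(B/\pi B)_{red}$, being connected, is a field, and the retraction shows that this field is $L$. Otherwise some $h\in\Ker\Phi$ is transcendental over $L$ modulo a prime ideal containing $\pi$. Let $(V',\pi',L')$ be the extension of $V$ given by Lemma \ref{discs} for $h$, and put $B'=B\otimes_VV'$.

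\medskip
\noindent\emph{Claim.} $B'\subseteq V'[y_1]$ and $B'\cap\pi'V'[y_1]=\sqrt{\pi'B'}$.
\medskip

The claim embeds $(B/\pi B)_{red}$ in $L'[y_1]$, where $y_1=x/c_1$. Let $m\ge1$ be least with $|c_1|^m\in|K^\times|$, and choose $d\in K$ so that $u=dc_1^m$ is a unit of $V'$. If $\sum f_ix^i\in B$, then $|f_ic_1^i|\le1$, with strict inequality unless $m$ divides $i$. Also $f_{mi}x^{mi}=f_{mi}d^{-i}(uy_1^m)^i$ with $f_{mi}d^{-i}\in V$. So the image lies in $L[\bar uy_1^m]=L^{[1]}$, as required.

To prove the claim, we drop the primes from $V',\pi',L',B'$, and let $K$ denote the larger field. Hypothesis (2) is preserved. A connected $k$-algebra with a retraction is geometrically connected (\cite{St}, 04KV), so $B/\pi B$ is connected.

Below, $\q$ runs over the minimal prime ideals of $\pi B$. The ring $D$ embeds in the product of its local rings at minimal primes, which are fields. Tensoring with the finite extension $L$, we see that $B/\pi B\to\prod_\q B_\q/\pi B_\q$ is injective. Consequently
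\begin{equation}\label{S2}
B=K[x]\cap\bigcap_\q B_\q .
\end{equation}
Indeed, if $f$ belongs to the right side and $\pi^tf\in B$ with $t\ge1$, then $\pi^tf\in\pi B$. Fix a minimal prime $\q_1$ of $\pi B$ modulo which $h$ is transcendental.

Let $C$ and $e_j$ be as in Lemma \ref{discs}. The ring $B^\sharp=B[C]\subseteq K[x]$ is finite over $B$, so $\pi^NB^\sharp\subseteq B$ for some $N$. Since $\pi C=\bigcap\pi V[y_j]$, the $e_j$ are orthogonal idempotents with sum $1$ modulo $\pi C$. Hence a prime $Q$ of $B^\sharp$ containing $\pi$ omits exactly one of them, say $e_j$ with $j=j(Q)$. If $f\in V[y_j]$, then $e_j^rf\in C$ for large $r$. This gives
\begin{equation}\label{contain}
B^\sharp\cap\pi V[y_j]\subseteq Q .
\end{equation}

Suppose that $Q$ lies over $\q_1$. Then the primes $C\cap\pi V[y_j]\subseteq C\cap Q$ both lie over $\pi V[h]$, so they are equal. Multiplying by $e_j^r$, we deduce that $Q\cap V[y_j]\subseteq\pi V[y_j]$. If $f\in B^\sharp$ and $\pi^tf\in V[y_j]$ with $t\ge1$, then $\pi^tf\in Q$, and so $\pi^{t-1}f\in V[y_j]$. Therefore $B^\sharp\subseteq V[y_j]$ and $Q=B^\sharp\cap\pi V[y_j]$. Thus $j(Q)$ belongs to the set
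\[
\Sigma=\{\,j: B\subseteq V[y_j]\text{ and }B\cap\pi V[y_j]=\q_1\,\}.
\]
Conversely, if $Q$ lies over $\q$ and $j(Q)\in\Sigma$, then $\q_1\subseteq\q$ by \eqref{contain}, and so $\q=\q_1$.

Choose $\eps\in C$ which is idempotent modulo $\pi^{N+1}C$ and congruent to $\sum_{j\in\Sigma}e_j$ modulo $\pi C$. All primes of $B^\sharp_\q/\pi^{N+1}B^\sharp_\q$ lie over $\q$. By the last paragraph, $\eps$ lies in none of them if $\q=\q_1$, and in all of them if $\q\ne\q_1$. Its image in this ring is accordingly $1$ or $0$. As $\pi^{N+1}B^\sharp_\q\subseteq\pi B_\q$, we get
\[
\eps\in1+\pi B_{\q_1},\qquad \eps\in\pi B_\q\quad(\q\ne\q_1).
\]
By \eqref{S2}, both $\eps$ and $(\eps^2-\eps)/\pi$ lie in $B$. Since $B/\pi B$ is connected, $\eps\in1+\pi B$. Hence $\q_1$ is the only minimal prime of $\pi B$. Moreover $\eps(0)=\Phi(\eps)$ is a unit of $V$, so $\eps\notin\pi V[y_1]$. This means that $1\in\Sigma$, and the claim is proved.
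\end{proof}

\section{Codimension-one $\A^1$-fibrations over a Noetherian ring}

This section contains the proofs of Theorems A, B and C. We first collect some facts about a Noetherian ring $R$.

By the Mori--Nagata theorem (\cite{N}, 33.10), $\tR$ is a finite product of Krull domains. Manaresi (\cite{Man}, Section I) proved that the sequence of $R^*$-modules
\begin{equation}\label{Man}
0\to R^*\to\tR\xrightarrow{\ d\ }T:=(\tR\otimes_R\tR)_{red},\qquad d(s)=s\otimes1-1\otimes s,
\end{equation}
is exact. In particular, the formation of $R^*$ commutes with localisation. The finite case of the next lemma is well known (compare \cite{BD}, 3.4).

\begin{lem}\label{null}
Let $R$ be Noetherian. Let $S$ be either $\tR$ or a finite $R$-algebra with $\Spec S\to\Spec R$ surjective. Then:
\begin{enumerate}
\item[\rm(I)] An $R$-module $N$ with $N\otimes_RS=0$ is zero.
\item[\rm(II)] An $R$-algebra $A$ is finitely generated if $A\otimes_RS$ is finitely generated over $S$.
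\end{enumerate}
\end{lem}

\begin{proof}
(I): Let $S$ be finite and suppose that $N\ne0$. An ideal $P$ maximal with $PN\ne N$ is prime. Since $S\otimes_Rk(P)\neq0$, there is an $R$-linear map $S\to R/P$ with non-zero image $I/P$. Then $N\otimes_RI/P=0$, so $PN=IN=N$, a contradiction.

Now let $S=\tR$. Let $\widehat R$ be the completion of $R$ at a maximal ideal $\m$. The normalisation of $\widehat R_{red}$ is finite over $\widehat R$. It is also an $\tR$-algebra, because minimal primes of $\widehat R$ contract to minimal primes of $R$. By the finite case $N\otimes_R\widehat R=0$, and so $N_\m=0$.

(II): Choose a finitely generated subalgebra $A_0$ such that $A_0\otimes_RS\to A\otimes_RS$ is onto, and apply (I) to $A/A_0$.
\end{proof}

Call an algebra $B$ over a ring $S$ \emph{linear} if $B\cong\Sym_S(E)/(e-1)$ for an exact sequence $0\to S\xrightarrow{1\mapsto e}E\to M\to0$, where $M$ is flat and its fibres have dimension at most one. In that case $\Omega_{B/S}=B\otimes_SM$. Linearity is preserved by base change, and a linear algebra over a field $k$ is $k$ or $k^{[1]}$.

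A presentation as above defines an $S$-algebra homomorphism
\[
\mu:B\to(B\otimes_SB)[\lambda],\qquad u\mapsto(1-\lambda)(u\otimes1)+\lambda(1\otimes u)\quad(u\in E),
\]
where $\lambda$ is an indeterminate. It commutes with base change. \emph{Over a field, $\mu$ does not depend on the presentation}, since for $B=k[z]$ the image of $E$ must be $k+kz$.

Now let $S$ be a ring whose total quotient ring $K$ is a finite product of fields, and let $B$ be a faithfully flat $S$-algebra with $B\otimes_SK=K[x]$. Let $F_n(B)$ be the set of elements of $B$ of degree at most $n$. Let $M_n=M_n(B)\subseteq K$ be the module of coefficients of $x^n$ in $F_n(B)$. Then $M_n\cong F_n(B)/F_{n-1}(B)$ and $M_1^n\subseteq M_n$. Faithful flatness gives $M_0=S$. We write $\mu$ also for the homomorphism attached to $K[x]$.

\begin{lem}\label{lin}
With this notation:
\begin{enumerate}
\item[\rm(I)] If $\mu(B)\subseteq(B\otimes_SB)[\lambda]$, then every $M_n$ is flat over $S$.
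\item[\rm(II)] If $M_1$ is flat and $M_n=M_1^n$ for all $n$, then $B$ is linear, with $E=F_1(B)$ and $M=M_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(I): View $B\otimes_SB$ inside $K[x_1,x_2]$, where $x_1=x\otimes1$ and $x_2=1\otimes x$, and put $t=x_2-x_1$. The $K[x_1]$-algebra map $t\mapsto\lambda t$ fixes $f\otimes1$ and sends $1\otimes f$ to $\mu(f)$. Hence it maps $B\otimes_SB$ into $(B\otimes_SB)[\lambda]$. Comparing coefficients of powers of $\lambda$, we find that
\[
B\otimes_SB=\bigoplus_{n\ge0}N_nt^n
\]
for $B$-submodules $N_n$ of $K[x_1]$, where $B$ acts through the first factor. Each $N_n$ is flat over $B$, being a direct summand of a flat module. By flatness of $B$, the module $B\otimes_SF_n(B)$ consists of the elements of $B\otimes_SB$ of degree at most $n$ in $x_2$, or equivalently in $t$. So $B\otimes_SM_n\cong N_n$, and $M_n$ is flat by faithfully flat descent.

(II): The flat module $M_1^{\otimes n}$ is torsion-free, so multiplication identifies it with $M_1^n$. In particular $m\otimes m'=m'\otimes m$ in $M_1^{\otimes2}$, which forces the fibres of $M_1$ to have dimension at most one. Let $G_n$ be the image of $\Sym^n(E)$ in $\Sym(E)/(e-1)$. In
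\[
M_1^{\otimes n}\to G_n/G_{n-1}\to M_n
\]
the first map is onto and the composite is bijective. So the second map is bijective for every $n$, and $\Sym(E)/(e-1)\to B$ is an isomorphism.
\end{proof}

We first treat Krull domains. The description in \cite{BDO}, over Noetherian normal domains, is the closest earlier result.

\begin{prop}\label{Krull}
Let $S$ be a Krull domain with quotient field $K$, and $B$ a faithfully flat $S$-algebra such that
\begin{enumerate}
\item[\rm(1)] $B\otimes_SK=K[x]$.
\item[\rm(2)] $k(P)$ is integrally closed in $B\otimes_Sk(P)$ for every height one prime ideal $P$.
\end{enumerate}
Then $M_1$ is flat, $M_n=M_1^n$ for all $n$, and $B$ is linear.
\end{prop}

\begin{proof}
Let $P$ run over the height one primes. The map $K/S\to\bigoplus_PK/S_P$ is injective. Tensoring it with a flat module $N$ gives $N=\bigcap_PN_P$ inside $N\otimes_SK$.

Lemma \ref{RS} shows that $\mu(B_P)\subseteq(B\otimes_SB)_P[\lambda]$ and $(M_n)_P=(M_1^n)_P$ for every $P$. Since $B\otimes_SB$ is flat, we get $\mu(B)\subseteq(B\otimes_SB)[\lambda]$. By Lemma \ref{lin}(I), $M_n$ and $M_1^n\cong M_1^{\otimes n}$ are flat. They agree at every $P$, so they are equal. Lemma \ref{lin}(II) completes the proof.
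\end{proof}

Condition (2) holds whenever the fibre is geometrically reduced and geometrically connected. Indeed, a finite-dimensional subalgebra inherits these two properties and so has dimension one.

The following is the full form of Theorem C.

\begin{thm}\label{structure}
Let $R$ be a Noetherian ring and $A$ a faithfully flat $R$-algebra such that
\begin{enumerate}
\item[\rm(1)] $A\otimes_Rk(P)=k(P)^{[1]}$ for every minimal prime ideal $P$.
\item[\rm(2)] $A\otimes_Rk(P)$ is geometrically reduced and geometrically connected for every height one prime ideal $P$.
\end{enumerate}
Then:
\begin{enumerate}
\item[\rm(I)] $A^*=A\otimes_RR^*$ is linear over $R^*$, with $M\subseteq K$ and $MK=K$.
\item[\rm(II)] For every prime ideal $P$, the ring $A\otimes_Rk(P^*)$ is $k(P^*)$ or $k(P^*)^{[1]}$.
\item[\rm(III)] $A$ is finitely generated over $R$ if and only if $\Omega_{A/R}$ is finitely generated over $A$. In that case $M$ is invertible and $A^*\cong\Sym_{R^*}(M)$.
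\item[\rm(IV)] If $A$ has a retraction, then $A^*\cong\Sym_{R^*}(M)$ and $M\cong(J/J^2)\otimes_RR^*$. In that case $A$ is finitely generated if and only if $J/J^2$ is.
\end{enumerate}
\end{thm}

\begin{proof}
(I): Write $A\otimes_RK=K[x]$. We proceed in three steps.

\medskip
\emph{Step 1: $\tA=A\otimes_R\tR$ is linear over $\tR$.}
We show by induction on the height of $P$ that every fibre $A\otimes_Rk(P)$ is geometrically reduced and geometrically connected. For height at most one this is given.

Otherwise choose $P_0\subsetneq P_1\subsetneq P$ with $P_0$ minimal, and let $S$ be the normalisation of $R/P_0$. By going up, some prime $Q$ of $S$ over $P$ has height at least two. By incomparability, the height one primes of the Krull domain $S_Q$ lie over primes strictly contained in $P$. So Proposition \ref{Krull} applies to $A\otimes_RS_Q$. Hence $A\otimes_Rk(Q)$ is $k(Q)$ or $k(Q)^{[1]}$, and the fibre at $P$ is geometrically integral.

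Proposition \ref{Krull} now applies to each factor of $\tR$. Thus $\tA$ is linear, and the maps $M_1(\tA)^{\otimes n}\to M_n(\tA)$ are bijective.

\medskip
\emph{Step 2: the modules $M_n(A^*)$ are flat over $R^*$.}
Let $H$ be the flat $R$-module $(A\otimes_RA)[\lambda]$. Take $f\in A$ and put $g=\mu(f\otimes1)$. By Step 1, $g\in H\otimes_R\tR$, so $g\in H\otimes_RS$ for a finite $R$-subalgebra $S$ of $\tR$.

With $T$ as in \eqref{Man}, let $T_0$ be the image of $S\otimes_RS$ in $T$. It is reduced and Noetherian, and $T$ is integral over it. Hence there are finitely many primes $Q_i$ of $T$ such that $T_0\to\prod k(Q_i)$ is injective.

Fix $i$. The two maps $\tR\to k(Q_i)$ agree on $R$, so they give two linear presentations of the same algebra $A\otimes_Rk(Q_i)$. Over a field, $\mu$ is independent of the presentation. Therefore the two images of $g$ in $H\otimes_Rk(Q_i)$ coincide.

It follows that $(1\otimes d)(g)\in H\otimes_RT_0$ is zero. By \eqref{Man} and flatness, $g\in H\otimes_RR^*$. Thus $\mu(A^*)\subseteq(A^*\otimes_{R^*}A^*)[\lambda]$, and Lemma \ref{lin}(I) applies.

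\medskip
\emph{Step 3: $A^*$ is linear.}
By Step 2, $A^*/F_n(A^*)$ is flat over $R^*$. So $F_n(A^*)\otimes_{R^*}\tR$ is a submodule of $\tA$ with torsion-free quotient, and it therefore equals $F_n(\tA)$. Hence $M_n(A^*)\otimes_{R^*}\tR=M_n(\tA)$. By Step 1, the map of flat $R^*$-modules
\[
M_1(A^*)^{\otimes n}\to M_n(A^*)
\]
becomes bijective over $\tR$, and hence over $T$. Tensoring \eqref{Man} with its source and target shows that the map itself is bijective. Now apply Lemma \ref{lin}(II).

\medskip
(II): This follows from (I) by base change.

\medskip
(III): Suppose that $M$ is finitely generated. Being flat of constant rank one, it is invertible. Then $E\cong R^*e\oplus M$ and $A^*\cong\Sym_{R^*}(M)$. So $\tA$ is finitely generated over $\tR$, and $A$ is finitely generated by Lemma \ref{null}.

If $\Omega_{A/R}$ is finitely generated, so is $\Omega_{A^*/R^*}=A^*\otimes_{R^*}M$. Then $M$ is finitely generated by faithful flatness, and the previous paragraph applies. The converse is clear.

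\medskip
(IV): A retraction splits $R^*\to E$, so $A^*\cong\Sym_{R^*}(M)$. Since $J/J^2\cong\Omega_{A/R}\otimes_AR$, we have $(J/J^2)\otimes_RR^*\cong M$. The last assertion follows as in (III).
\end{proof}

Next we show that a retraction makes the geometric hypothesis automatic. The use of a smallest field of definition is suggested by Russell's minimal splitting field for forms of the affine line \cite{Ru}.

\begin{prop}\label{geom}
Let $A$ be an admissible algebra over a Noetherian ring $R$, and $P$ a height one prime ideal with $k(P^*)=k(P)$. Then $A\otimes_Rk(P)$ is geometrically integral.
\end{prop}

\begin{proof}
We may assume that $R$ is local with maximal ideal $P$. Put $k=k(P)$ and $D=A\otimes_Rk$. By the Krull--Akizuki theorem, $\tR$ has finitely many maximal ideals $Q_i$, the rings $\tR_{Q_i}$ are discrete valuation rings, and their residue fields $L_i$ are finite over $k$. Fix $k$-embeddings $L_i\subseteq\bar k$.

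Proposition \ref{key}, applied to $A\otimes_R\tR_{Q_i}$, shows that $(D\otimes_kL_i)_{red}$ is geometrically integral over $L_i$. So the nilradical $\mathfrak N$ of $D\otimes_k\bar k$ is prime, and as a $\bar k$-subspace it is defined over each $L_i$. It is also defined over the perfect closure of $k$, because reduced algebras over a perfect field are geometrically reduced. A subspace has a smallest field of definition $k_0\supseteq k$ (\cite{Bo}, Chapter II, \S8, no.~6). Thus $k_0$ is purely inseparable over $k$ and is contained in every $L_i$.

Let $\gamma\in k_0$, and choose $s\in\tR$ with residue $\gamma$ at every $Q_i$. Consider two homomorphisms from $\tR$ to a field which agree on $R$. If their kernel in $R$ is a minimal prime, they are equal. Otherwise they factor through $k$-embeddings of some $L_i$ and $L_j$, and they agree on $s$ because $\gamma$ is purely inseparable over $k$. Hence $d(s)=0$, and $s\in R^*$ by \eqref{Man}. So $\gamma\in k(P^*)=k$.

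Thus $\mathfrak N$ is defined over $k$. As $D$ is reduced, $\mathfrak N=0$.
\end{proof}

For the converse statements we use Milnor patching, in the form proved for flat modules by Ferrand (\cite{F}, 2.2).

\begin{lem}\label{patch}
Let $R\subseteq S$ be rings with a common ideal $\cc$. Let $B$ be a flat $S$-algebra and $C$ a flat $R/\cc$-algebra, with an isomorphism $C\otimes_{R/\cc}S/\cc\cong B/\cc B$. Then $A=B\times_{B/\cc B}C$ is flat over $R$, with $A\otimes_RS\cong B$ and $A/\cc A\cong C$. Compatible retractions of $B$ and $C$ induce a retraction of $A$.
\end{lem}

\begin{lem}\label{descend}
Let $R$ be Noetherian and $S$ a finite $R$-subalgebra of $R^+$. Every smooth $S$-algebra $B$ with a retraction is isomorphic to $A\otimes_RS$ for a smooth $R$-algebra $A$ with a retraction.
\end{lem}

\begin{proof}
Smooth algebras lift along nilpotent ideals (\cite{St}, 07M8), and retractions then lift by formal smoothness. So we may assume that $R$ is reduced. The ring $S$ is obtained from $R$ by adjoining, finitely many times, an element whose square and cube are already present (\cite{Sw}, 2.8). Hence we may assume that $S=R[\theta]$ with $\theta^2,\theta^3\in R$.

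Put $\cc=\theta^2S\subseteq R$, $S_0=S/\theta S$ and $B_0=B/\theta B$. Both $R/\cc$ and $S/\cc$ map onto $S_0$ with square-zero kernel. Lift $B_0$, with its retraction, to a smooth $R/\cc$-algebra $C$. Reduction and retraction give maps
\[
C\longrightarrow B_0\times_{S_0}S/\cc\longleftarrow B/\cc B .
\]
The right one is surjective with square-zero kernel, so the left one lifts to a map $C\to B/\cc B$ compatible with the retractions. The induced map $C\otimes_{R/\cc}S/\cc\to B/\cc B$ is bijective modulo the nilpotent element $\theta$. Its target is flat, so it is bijective.

Let $A$ be given by Lemma \ref{patch}. It is flat, it is finitely generated by Lemma \ref{null}, and it has the same fibres as $B$. So it is smooth.
\end{proof}

We are now ready for Theorem A.

\begin{thm}\label{mainA}
For a Noetherian ring $R$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $R^+=R^*$.
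\item[\rm(ii)] Every admissible $R$-algebra with $J/J^2$ finitely generated is an $\A^1$-fibration.
\item[\rm(iii)] Every smooth admissible $R$-algebra with geometrically integral fibres is an $\A^1$-fibration.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): We have $k(P^*)=k(P)$ for all $P$. An admissible algebra $A$ is faithfully flat, and by Proposition \ref{geom} it satisfies the hypotheses of Theorem \ref{structure}. If $J/J^2$ is finitely generated, then $A$ is finitely generated and $A^*$ is the symmetric algebra of an invertible module. Hence $A\otimes_Rk(P)=A^*\otimes_{R^*}k(P^*)=k(P)^{[1]}$.

\medskip
(ii) $\Rightarrow$ (iii): This is clear.

\medskip
(iii) $\Rightarrow$ (i): Suppose that $R^+\ne R^*$. We use Itoh's criterion (\cite{Yh}, \S1). It says that a ring is weakly normal in an integral extension if and only if it is seminormal in it and contains every element $\theta$ of the extension for which it contains $\theta^p$ and $p\theta$, for some prime number $p$. So there are $\theta\in R^*\setminus R^+$ and a prime $p$ with $\theta^p,p\theta\in R^+$.

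For each $i$, all large powers of $p\theta^i$ lie in $R^+$. Hence $p\theta^i\in R^+$, by seminormality. Put
\[
S=R_{red}[\theta^p,p\theta,\dots,p\theta^{p-1}]\subseteq R^+,\qquad G=(X-\theta Y)^p-Y\in S[X,Y],
\]
and let $B=S[X,Y]/(G)$, with the retraction $X,Y\mapsto0$.

We have $\theta G_X+G_Y=-1$. So the partial derivatives generate the unit ideal in $S[\theta][X,Y]$, and hence in $S[X,Y]$ by lying over. Thus $B$ is smooth. Also $B\otimes_SS[\theta]=S[\theta][X-\theta Y]=S[\theta]^{[1]}$. Therefore all fibres of $B$ are geometrically integral, and those at minimal primes are polynomial rings.

Since $\theta\in R^*\setminus R^+$, there is a prime of $S[\theta]$ at which the residue $\bar\theta$ does not lie in the corresponding residue field $k$ of $S$. Then $k$ has characteristic $p$, and $a=\bar\theta^p\in k\setminus k^p$. The fibre of $B$ there is the classical form
\[
k[X,Y]/(X^p-aY^p-Y).
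\]
It is not $k^{[1]}$. Otherwise $X$ and $Y$ would be polynomials in one variable, not both constant, and $Y=X^p-aY^p$ would have degree $p\max(\deg X,\deg Y)$.

Lemma \ref{descend} gives a smooth $R$-algebra with a retraction and with the same fibres as $B$. This contradicts (iii).
\end{proof}

The next result contains Theorem B.

\begin{thm}\label{mainB}
Let $R$ be a Noetherian ring.
\begin{enumerate}
\item[\rm(I)] If $R$ is reduced and weakly normal, then $A\cong\Sym_R(J/J^2)$ for every admissible $A$, and $J/J^2$ is isomorphic to a flat submodule of $K$.
\item[\rm(II)] If $R_{red}$ is weakly normal, then every admissible $A$ with $J/J^2$ finitely generated is the symmetric algebra of an invertible $R$-module.
\item[\rm(III)] If $R$ is reduced and not weakly normal, then some smooth admissible $R$-algebra with geometrically integral fibres is not a symmetric algebra.
\end{enumerate}
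\end{thm}

\begin{proof}
(I): Combine Proposition \ref{geom} with Theorem \ref{structure}(IV).

\medskip
(II): By the same results, $A\otimes_RR_{red}\cong\Sym(M)$ with $M$ invertible over $R_{red}$. Lift $M$ to an invertible $R$-module $I$, and lift $M\to A\otimes_RR_{red}$ to $I\to A$. The map $\Sym_R(I)\to A$ is bijective modulo the nilradical of $R$. As $A$ is flat, it is bijective.

\medskip
(III): If $R^+\ne R^*$, take the algebra constructed in the proof of Theorem \ref{mainA}. Otherwise $R\ne R^+$, and we use the standard construction (compare \cite{Yk}, 4.1 and \cite{G}).

Choose $\theta\in K\setminus R$ with $\theta^2,\theta^3\in R$. Put $S=R[\theta]$, $\cc=\theta^2S$ and $z=x+\theta x^2$. Modulo $\cc$ we have $x=z-\theta z^2$, so Lemma \ref{patch} applies to $S[x]$ and $(R/\cc)[z]$. It gives $A=R[z]+\cc S[x]$, with the retraction $x\mapsto0$. By Lemma \ref{null}, $A$ is an $\A^1$-fibration.

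If $a+bx\in A$, then $b$ lies in the proper ideal $\{r\in R:r\theta\in R\}$, which contains $\cc$. So the elements of degree at most one in $x$ do not generate the quotient $(R/\cc)[z]$ of $A$. A flat symmetric algebra with generic fibre $K[x]$ is generated by such elements. Hence $A$ is not a symmetric algebra.
\end{proof}

\section{Necessity of the hypotheses}

Over a Krull domain, Proposition \ref{Krull} needs no retraction when the height one fibres are integral domains with rational points. Our first example shows that this fails over weakly normal rings. In particular, ``geometrically reduced'' cannot be replaced by ``reduced'' in Theorem C.

\begin{ex}\label{noretr}
\emph{There are a weakly normal one-dimensional affine domain $R$ and a finitely generated flat $R$-algebra $A$ with $A\otimes_RK=K^{[1]}$, such that every fibre is an integral domain with a rational point, but one fibre is not geometrically reduced.}

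Let $k=\mathbb F_p(a,b)$, $\alpha^p=a$ and $\beta^p=b$. In $S=k[t]$ put $\pi_1=t^p-a$, $\pi_2=t^p-b$ and $\cc=\pi_1\pi_2S$. Let $R=k+\cc$. If $f\in R^*$, then $f(\alpha)=f(\beta)\in k(\alpha)\cap k(\beta)=k$, so $f\in R$. Thus $R$ is weakly normal. The ring
\[
D=k[Y,Z,W]/(Z^p-bY^p,\ W^p-aY^p)\cong k[Y,\beta Y,\alpha Y]
\]
is an integral domain with a rational point, and it is not geometrically reduced.

Write $\pi=\pi_1$ and $S_1=S[1/\pi_2]$. In $S_1[1/\pi][x]$ put
\[
u=(x^p-b)/\pi^3,\qquad y=u^p,\qquad z=xy+\pi u,\qquad \eps=\pi x,
\]
and let $B_1=S_1[y,z,\eps]$. Since $\pi^2u=\pi z-\eps y$, we have
\[
\eps^p=\pi^pb+\pi^{p+1}(\pi z-\eps y),\qquad z^p=by^p+\pi(\pi z-\eps y)y^p+\pi^py .
\]
So the monomials $z^i\eps^j$ $(0\le i,j<p)$ span $B_1$ over $S_1[y]$. They form a basis, because $B_1[1/\pi]=S_1[1/\pi][x]$ and $y$ has degree $p^2$ in $x$. Hence
\[
B_1/\pi B_1=k(\alpha)[y,z,\eps]/(z^p-by^p,\eps^p)\cong D\otimes_kk(\alpha),
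\]
with $\eps$ corresponding to $W-\alpha Y$.

Interchanging $a$ and $b$ gives an algebra $B_2$ over $S[1/\pi_1]$. The two glue along $S[1/\pi_1\pi_2][x]$ to a finitely generated flat $S$-algebra $B$ with $B/\cc B\cong D\otimes_kS/\cc$. Lemmas \ref{patch} and \ref{null} give a finitely generated flat $R$-algebra $A$. Its fibre at $\cc$ is $D$, and all its other fibres are polynomial rings in one variable.
\end{ex}

One might hope that finite generation, at least, survives without the condition $R^+=R^*$. It does when the height one fibres are geometrically integral (\cite{DD}, Proposition A). It fails when they are only integral.

\begin{ex}\label{nonfg}
\emph{There are a two-dimensional Noetherian local domain $R$ and a Noetherian admissible $R$-algebra, with integral height one fibres, which is not finitely generated.}

\smallskip
\emph{The base ring.} We modify Nagata's example (\cite{N}, Appendix, Example 2). Let $k=\mathbb F_3(a)$ and $L=k(\alpha)$, where $\alpha^3=a$. Put $S=L[s,t]_{(s,t)}$, $K=L(s,t)$ and $\pi=s-1$. Embed $K$ in $L((\pi))$ by sending $t$ to a power series transcendental over $L(\pi)$. Let $V=K\cap L[[\pi]]$ and $U=S\cap V$.

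Since $\pi$ is a unit of $S$, the localisations of $U$ at the centres $\n_1,\n_2$ of $S$ and $V$ are $S$ and $V$. These centres are the only maximal ideals, so $U$ is Noetherian. For $\cc=s\pi U$ we have $U/\cc=L[t]_{(t)}\times L$. Embed $O=k[t]_{(t)}$ in this ring by $f\mapsto(f,f(0))$, and let $R$ be its preimage in $U$. Then $U$ is finite over $R$. By the Eakin--Nagata theorem, $R$ is a Noetherian local domain of dimension two. Its only height one prime containing $\cc$ is $\cc$ itself.

\smallskip
\emph{Two models.} Put $w=x^3-x$. For $(W,\rho,u,v)$ equal to $(S,s,t,w)$ or $(V,\pi,w,-1)$, consider the subring
\[
B_W=W[w]+W[w]\,\eps+\rho^2W[x],\qquad\eps=\rho(ux+vx^2),
\]
of $W[x]$. As a $W[w]$-module it is generated by $1$, $\eps$, $\eta_1=\rho^2x$ and $\eta_2=\rho^2x^2$, with the single relation $\rho\eps=u\eta_1+v\eta_2$. This relation is non-zero on every fibre, so $B_W$ is flat over $W$. Modulo $\rho$ we have
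\[
\eps\eta_i=\eta_i\eta_j=0,\qquad\eps^2=(2uv+v^2w)\eta_1+(u^2+v^2)\eta_2 .
\]
Put $\Lambda=L[w,\eps,\eta_1]/(\eps^2-w^3\eta_1,\eps\eta_1,\eta_1^2)$, and map it to $L$ by killing $w,\eps,\eta_1$. The relations give
\[
B_V/\pi B_V=\Lambda,\qquad B_S/(s,t)B_S=\Lambda':=\Lambda\times_LL[\tau]/(\tau^2),
\]
where $\tau$ corresponds to $\eta_2$.

Let $\delta=t^3-tw^2-w^4$. Sending $\eta_1\mapsto-w\eps^2/\delta$ and $\eta_2\mapsto t\eps^2/\delta$ embeds $B_S/sB_S$ in $L(t,w)[\eps]/(\eps^3)$. The element $\zeta=\eps+\alpha w\delta$ satisfies $\zeta^3=aw^3\delta^3$, so
\[
C=O[w]\ \oplus\ O[w]\,\zeta\ \oplus\ (t,w)O[w]\,\zeta^2/\delta
\]
is a subring of $B_S/sB_S$. Expanding $\zeta$ and $\zeta^2/\delta$ in powers of $\eps$ shows that $C\otimes_kL=B_S/sB_S$. The ring $C$ is flat over $O$. It is an integral domain, because $a$ is not a cube in $k(t,w)$.

\smallskip
\emph{A model which is not finitely generated.} As $K$ is countable, we can choose $z\in L((\pi))$ transcendental over $K$ with $|z|>1$. Put
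\[
B'=\{f\in B_V:|f(z)-f(0)|<1\}.
\]
The map $f\mapsto\bigl(f,\ f(0)+\tau(f(z)-f(0))/\pi\bigr)$ induces an injective homomorphism $B'/\pi B'\to\Lambda'$. It is also surjective. Indeed, given $f\in B_V$, take $z'\in K$ close to $z$ and put $e=w/w(z')\in\pi V[w]$. Then $f(0)+(1-e)(f-f(0))$ lies in $B'$ and has the same image as $f$ in $\Lambda$, while $\pi e$ maps to $\tau$.

The ring $B'$ is Noetherian. For a non-zero ideal $I$, choose $f\in I$ generating $IK[x]$. If $g\in K[x]$ and $fg\in B'$, then the Gauss norm of $g$ and $|g(z)|$ are bounded in terms of $f$, since $f(z)\ne0$. Hence $fB'\subseteq I\subseteq\pi^{-N}fB'$ for some $N$. As $B'/\pi^NB'$ is a finitely generated $V$-algebra, $I$ is finitely generated.

The $V$-algebra $B'$ is not finitely generated. Otherwise some $z'\in K$ close to $z$ would satisfy $|f(z')|\le1$ for all $f\in B'$. But $\pi^2x^n(1-x/z_n)\in B'$ for $z_n\in K$ close enough to $z$, and the values of these elements at $z'$ are unbounded.

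\smallskip
\emph{Patching.} The $U$-algebra $B=B_S\cap B'$ has localisations $B_S$ and $B'$ at $\n_1$ and $\n_2$. So it is flat and Noetherian, and
\[
B/\cc B=B_S/sB_S\times\Lambda'\cong C\otimes_OU/\cc .
\]
Evaluation at $x=0$ is a retraction of $B$ which induces a retraction $C\to O$. Lemma \ref{patch} gives a flat $R$-algebra $A$ with a retraction, such that $A\otimes_RU=B$ and $A/\cc A=C$. Its fibre at $\cc$ is an integral domain, and its fibres at primes not containing $\cc$ are polynomial rings in one variable. It is Noetherian by the Eakin--Nagata theorem. It is not finitely generated, because $A\otimes_RV=B'$.
\end{ex}

\begin{rem}
The remaining hypotheses of Theorem A are also needed. Over a discrete valuation ring $V$, the algebras $V[x,x^2/\pi]$, $V[x,x(x-1)/\pi]$ and $V+xK[x]$ show this for ``reduced'', ``connected'' and ``$J/J^2$ finitely generated'' respectively. The algebra $R[sx,tx]$ over $R=k[s,t]$ shows it for flatness.

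Finally, the Noetherian hypothesis on the base cannot be dropped, even in characteristic zero. Let $(V,\m,k)$ be a non-discrete valuation ring of rank one, let $0\ne a\in\m$, and put
\[
A=\{f\in V[x]:f(1/a)-f(1)\in\m\}.
\]
For $f\in V[x]$ we have $f(1)+(1-ax)(f-f(1))\in A$, so $A\to k[x]$ is onto. Its kernel is $\m A$, because $\m=\m^2$. Thus both fibres are polynomial rings. With $e=(1-ax)(1-x)$ we have $eV[x]\subseteq A$, so the retraction $x\mapsto0$ has kernel $(1-e^2,ex)A$. If $A$ were finitely generated, all the differences $f(1/a)-f(1)$ would lie in one proper principal ideal. The elements $cax$ with $c\in\m$ show that they do not.
\end{rem}

\begin{thebibliography}{ABO05}

\bibitem[ABO05]{ABO} T. Asanuma, S. M. Bhatwadekar and N. Onoda, \emph{Generic fibrations by $\A^1$ and $\A^*$ over discrete valuation rings}, Affine algebraic geometry, Contemp. Math. \textbf{369}, Amer. Math. Soc., 2005, 47--62.

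\bibitem[BD95]{BD} S. M. Bhatwadekar and A. K. Dutta, \emph{On $\A^1$-fibrations of subalgebras of polynomial algebras}, Compositio Math. \textbf{95} (1995), 263--285.

\bibitem[BDO13]{BDO} S. M. Bhatwadekar, A. K. Dutta and N. Onoda, \emph{On algebras which are locally $\A^1$ in codimension-one}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4497--4537.

\bibitem[Bou89]{Bo} N. Bourbaki, \emph{Algebra I, Chapters 1--3}, Springer, 1989.

\bibitem[DD13]{DD} P. Das and A. K. Dutta, \emph{On codimension-one $\A^1$-fibration with retraction}, arXiv:1302.5223.

\bibitem[DO07]{DO} A. K. Dutta and N. Onoda, \emph{Some results on codimension-one $\A^1$-fibrations}, J. Algebra \textbf{313} (2007), 905--921.

\bibitem[Dut95]{D} A. K. Dutta, \emph{On $\A^1$-bundles of affine morphisms}, J. Math. Kyoto Univ. \textbf{35} (1995), 377--385.

\bibitem[Fer03]{F} D. Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

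\bibitem[Gre86]{G} C. Greither, \emph{A note on seminormal rings and $\A^1$-fibrations}, J. Algebra \textbf{99} (1986), 304--309.

\bibitem[KM78]{KM} T. Kambayashi and M. Miyanishi, \emph{On flat fibrations by the affine line}, Illinois J. Math. \textbf{22} (1978), 662--671.

\bibitem[Man80]{Man} M. Manaresi, \emph{Some properties of weakly normal varieties}, Nagoya Math. J. \textbf{77} (1980), 61--74.

\bibitem[Nag62]{N} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem[RS79]{RS} P. Russell and A. Sathaye, \emph{On finding and cancelling variables in $k[X,Y,Z]$}, J. Algebra \textbf{57} (1979), 151--166.

\bibitem[Rus70]{Ru} P. Russell, \emph{Forms of the affine line and its additive group}, Pacific J. Math. \textbf{32} (1970), 527--539.

\bibitem[Sta]{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\bibitem[Swa80]{Sw} R. G. Swan, \emph{On seminormality}, J. Algebra \textbf{67} (1980), 210--229.

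\bibitem[Yan81]{Yk} J. Yanik, \emph{Projective algebras}, J. Pure Appl. Algebra \textbf{21} (1981), 339--358.

\bibitem[Yan83]{Yh} H. Yanagihara, \emph{Some results on weakly normal ring extensions}, J. Math. Soc. Japan \textbf{35} (1983), 649--661.

\end{thebibliography}

\end{document}
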